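\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DES}{\mathcal{D}_{ES}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{The log-concavity dichotomy for slow oscillations of the differential equation with distributed negative feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar equations with monotone negative feedback whose delay is distributed according to a measure $\nu$. If $\nu$ is log-concave and the longest delay is at most twice the shortest, then the open dense conjecture of Kaplan and Yorke holds, and every eventually slowly oscillating solution approaches zero or a periodic orbit. If $\nu$ is not log-concave, for example if it consists of two discrete delays, then such equations approximate arbitrary finite-dimensional dynamics on attracting manifolds. For delay ratio at most two, log-concavity is therefore necessary and sufficient for the generic Poincar\'e--Bendixson theorem. The ratio two in the positive result cannot be increased.
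\end{abstract}

\section{Introduction}

This paper concerns the differential equation with distributed negative feedback
\begin{equation}\label{eq}
x'(t)=F\big(x(t),\bar x(t)\big),\qquad \bar x(t)=\int x(t-s)\,d\nu(s).
\end{equation}
Here $\nu$ is a probability measure with compact support in $(0,\infty)$. We scale time so that $\min\supp\nu=1$, and put $r=\max\supp\nu$. We call $F$ \emph{admissible} if
\begin{itemize}
\item[(H1)] $F\in C^1(\R^2)$ and $\partial_2F<0$;
\item[(H2)] $F(\xi,\xi)=0$ exactly when $\xi=0$, and $\partial_1F(0,0)\le0$;
\item[(H3)] every solution exists and is bounded for $t\ge0$.
\end{itemize}
The basic example is $F(\xi,w)=-\mu\xi+f(w)$, where $\mu\ge0$, $f(0)=0$, $f'<0$, and $f$ is bounded on one side.

For a single delay the dynamics is well understood. Kaplan and Yorke \cite{KY1,KY2} introduced the phase plane method, and conjectured in \cite{KY1} that the eventually slowly oscillating solutions form an open dense set. For the basic example, the conjecture was treated by Mallet-Paret and Walther in the unpublished preprint \cite{MW}, and proved by Feng \cite{Feng} with the theory of high-rank cones \cite{San,FWW}. Poincar\'e--Bendixson theorems are due to Walther \cite{Wal} and to Mallet-Paret and Sell \cite{MS}. Chaos can occur for non-monotone feedback \cite{LW}, and complicated behaviour has been observed numerically for monotone feedback with two delays \cite{BD}.

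The single-delay theory rests on the fact that a delay creates no new sign changes. By Schoenberg's theory \cite{Sch,Kar}, convolution with a compactly supported density never has this property. So it is natural to ask for which $\nu$ the conclusions survive. We prove the following (see the Main Theorem in Section 5).
\begin{itemize}
\item If $r\le2$ and $\nu$ is log-concave, then the open dense conjecture holds for every admissible $F$, and each eventually slowly oscillating solution approaches $0$ or a periodic orbit. This covers uniform, triangular and truncated Gaussian delays. The case $\nu=\delta_1$ contains the theorem of \cite{Feng}.
\item If $\nu$ is not log-concave, then admissible equations approximate every orientation preserving diffeomorphism that maps a ball into its interior, in every dimension, on an attracting manifold of slow oscillations. In particular they have robust strange attractors. This applies to any two discrete delays, however close together and however unequal in weight.
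\item For every $r>2$, the uniform distribution on $[1,r]$ admits chaotic slow oscillations.
\end{itemize}

For the first result we compare a solution with all time shifts of another, as in \cite{MW,Feng}, and we use the phase plane of \cite{KY1}. The zero number is replaced by a gap between the densities of zeros of slow and of rapid solutions. For the second result we reduce the equation to a recurrence for finitely many phase jumps. A failure of log-concavity lets us choose one sign freely in each revolution, and this is enough to generate all linear maps of positive determinant. Realizing arbitrary maps by rescaled iterates near a long periodic orbit is an idea of Turaev \cite{Tur}.

Section 2 contains definitions and quoted results. Section 3 treats linear equations with log-concave $\nu$. Section 4 constructs equations with prescribed dynamics. Section 5 deals with the open dense conjecture and proves the Main Theorem.

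\section{Preliminary}

\subsection{The delayed equation and its semiflow}

Equation \eqref{eq} generates a semiflow on $X=C[-r,0]$ with precompact positive orbits \cite{HL}. We write $x^\phi$ for the solution with initial point $\phi$, $x_t$ for its segment at time $t$, and $\omega(\phi)$ for its omega-limit set.

The basic example satisfies (H3). Suppose for instance that $\sup f<\infty$. Then $x'\le\sup f$ where $x\ge0$, and $x'(t)<0$ if $x>0$ on $[t-r,t]$. So $x$ is bounded above. Hence $f(\bar x)$ is bounded below, and the same argument bounds $x$ below.

\begin{definition}
A solution is \emph{eventually slowly oscillating} if, after some time, any two of its zeros are more than $1$ apart. The set of initial points of such solutions is denoted by $\DES$.
\end{definition}

Let $B$ be the closed unit ball of $\R^n$, and $B_E$ that of a Banach space $E$. A \emph{return map} sends a point of a hyperplane $\Sigma=\{\phi:\phi(0)=\text{const}\}$ to its transversal return to $\Sigma$ after a fixed number of oscillations.

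\begin{definition}\label{univ}
We call $\nu$ \emph{universal} if the following holds. Let $n\ge2$, let $\Phi$ be a smooth orientation preserving diffeomorphism of $\R^n$ with $\Phi(B)\subset\Int B$, and let $\eps>0$. Then there are a smooth admissible $F$, a return map $P$, and $C^1$ coordinates $(z,\zeta)\in B\times B_E$ on a region of $\Sigma$ such that
\begin{itemize}
\item $P$ maps $B\times B_E$ into its interior and is $\eps$-close in $C^1$ to $(z,\zeta)\mapsto(\Phi(z),0)$;
\item this region lies in $\DES$.
\end{itemize}
\end{definition}

\subsection{Three known results}

The measure $\nu$ is \emph{log-concave} if it is a point mass or has a density $k$ with $\log k$ concave.

\begin{lemma}[\cite{Kar,Bor}]\label{lc}
A log-concave density satisfies $k(t_1-s)k(t_0-s')\le k(t_0-s)k(t_1-s')$ for $t_0<t_1$ and $s<s'$. A probability measure that is a weak limit of log-concave ones is log-concave.
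\end{lemma}

\begin{lemma}[\cite{SM,ST}]\label{sm}
Let $n\ge2$. A subsemigroup of $SL_n(\R)$ that has nonempty interior and acts transitively on the lines of $\R^n$ equals $SL_n(\R)$.
\end{lemma}

The next lemma is the standard graph transform, applied after a cut-off in the variable $z$.

\begin{lemma}[\cite{HPS,BLZ}]\label{graph}
If $\eps$ in Definition \ref{univ} is small, then there is a $C^1$-small function $B\to E$ whose graph is mapped into itself by $P$ and attracts all orbits in $B\times B_E$ exponentially. On this graph $P$ is $C^1$-close to $\Phi$.
\end{lemma}

\section{Fundamental properties of the linear equations}

Throughout this section $r\le2$ and $\nu$ is log-concave. We consider
\begin{equation}\label{lin}
v'(t)=b(t)v(t)-c(t)\bar v(t),\qquad b,c\text{ continuous},\quad c>0.
\end{equation}
Segments are taken to have length $2$, initial functions being extended continuously if necessary, and $\norm v_t=\max_{[t-2,t]}|v|$. The derivative of $\hat v=e^{-\int b}v$ has the sign of $-\bar v$.

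Define an open convex cone $K\subset C[-2,0]$ by
\[
v_t\in K\iff v>0\text{ on }[t-1,t]\ \text{ and }\ \bar v>0\text{ on }[t,t+1].
\]
Define $K_0$ by the corresponding weak inequalities, and write $\pm K=K\cup(-K)$. A solution is \emph{slow from $t$} if $v_{t'}\in\pm K$ at some time $t'\le t$ from which on \eqref{lin} holds. It is \emph{slow} if it is slow from some time, and \emph{rapid} otherwise.

\begin{lemma}\label{cross}
Let $z+1<t_0<t_1$, and suppose that $v\ge0$ on $[t_0-2,z]$ and $v<0$ on $(z,t_1-1]$. If $\bar v(t_0)\le0$, then $\bar v(t_1)\le0$. The same holds with strict inequalities.
\end{lemma}

\begin{proof}
This is clear for $\nu=\delta_1$. Otherwise write $\bar v=A_+-A_-$, where
\[
A_+(t)=\int_{s<z}k(t-s)v(s)\,ds,\qquad A_-(t)=\int_{s>z}k(t-s)|v(s)|\,ds.
\]
Since $1\in\supp\nu$, we have $A_-(t_i)>0$. By Lemma \ref{lc}, $A_+(t_1)A_-(t_0)\le A_+(t_0)A_-(t_1)$. So the ratio $A_+/A_-$ does not increase.
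\end{proof}

\begin{lemma}\label{cone}
Let $v$ solve \eqref{lin} for $t\ge t_0$.
\begin{itemize}
\item[(i)] If $v_{t_0}\in K$ and $z$ is the first zero after $t_0$, then $v'(z)<0$ and $\hat v$ decreases strictly on $[z,z+1]$.
\item[(ii)] If $z+1\le t_0\le z+2$, $v\ge0$ on $[z-1,z]$ and $v<0$ on $(z,t_0]$, then there is $t\in[t_0,z+3]$ with $v<0$ on $(z,t]$ and $v_t\in-K$.
\item[(iii)] If $v_{t_0}\in K_0$, then $v$ is slow from $t_0+7$ or vanishes on $[t_0+2,\infty)$.
\item[(iv)] If $v_{t_0}$ is a nonzero affine function, then $v$ is slow.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\bar v>0$ on $[t_0,t_0+1]$ by definition. We have $\bar v>0$ on $[t_0+1,z+1)$ because $v>0$ on $[t_0-1,z)$ and $r\le2$.

(ii) If $v<0$ on $(z,z+3]$, take $t=z+3$. Otherwise $\hat v$ must increase somewhere between $t_0$ and the next zero. At such a time $t$ we have $\bar v(t)<0$, and Lemma \ref{cross} gives $\bar v<0$ on $[t,t+1]$.

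(iii) Let $t_0=0$ and $z=\sup\{t\ge0:v\ge0\text{ on }[0,t]\}$. As in (i), $\hat v$ is nonincreasing on $[0,z+1]$. If $z\le4$, then $v<0$ on $(z,z+1]$ and (ii) applies. If $z>4$, then either $v>0$ on $[0,2]$, so that $v_2\in K$, or $v=0$ on $[2,4]$ and hence afterwards.

(iv) Let $t_0=0$. If $v_0$ has no zero, it lies in $\pm K$. Otherwise we may assume that it decreases through a zero $z\in[-2,0]$, and we extend it affinely to the left. If $z\le-1$, apply (ii). If $z>-1$, then $\bar v>0$ on $[0,z+1)$. So $v<0$ on $(z,z+1]$, and (ii) applies again.
\end{proof}

By (i) and (ii), once $v_t\in\pm K$, all later zeros are simple and more than $1$ apart. Moreover, every later interval of length $5$ contains a time $t'$ with $v_{t'}\in\pm K$.

\begin{lemma}\label{density}
A solution is slow if and only if it is eventually slowly oscillating. A rapid solution has at least $T-4$ zeros in every sufficiently late interval of length $T$.
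\end{lemma}

\begin{proof}
Let $v$ be rapid. We may assume that it is not eventually zero. Every interval of length $2$ contains a zero. We claim that each late zero $z'$ is preceded by a zero in $[z'-1,z')$ or by two zeros in $[z'-2,z')$. Both assertions follow from this claim.

Suppose that it fails, with $v<0$ on $[z'-1,z')$, say. Then $v'(z')\ge0$, so $\bar v(z')\le0$. Either $v\le0$ on $[z'-2,z']$ or Lemma \ref{cross} applies. In both cases $\bar v\le0$ on $[z',z'+1]$. Thus $v_{z'}\in-K_0$, which contradicts Lemma \ref{cone}(iii).
\end{proof}

Fix $M>0$ and a modulus of continuity. Call \eqref{lin} \emph{regular} if $|b|\le M$, $1/M\le c\le M$, and $b,c$ have this modulus. The constants in the next lemma and its proof depend only on these data and on $\nu$.

\begin{lemma}\label{compact}
Let $v^j$ solve regular equations, be slow from $-j$, and satisfy $\norm{v^j}_0=1$. Then a subsequence converges in $C^1_{\rm loc}(\R)$ to a solution of a regular equation, and this solution is slow from every time.

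Consequently there are $T_0,C,\delta>0$ such that every solution $v$ of a regular equation that is slow from $t-T_0$ has the following properties.
\begin{itemize}
\item[(a)] $\max_{[t-4,t]}|v|\le C(|v(t)|+|v'(t)|)$.
\item[(b)] Its zeros after time $t$ are at least $1+\delta$ apart.
\item[(c)] Every continuous function $u$ with $|u-v|\le\delta\norm v_t$ on $[t-2,t+5]$ has $u_{t'}\in\pm K$ for some $t'\in[t,t+5]$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that a solution which is slow from $t-2$ satisfies
\begin{equation}\label{back}
\int_{t-1/4}^t|v|\le C\int_t^{t+4}|v|.
\end{equation}
Suppose that $v$ has no zero in $(a,t)$, where $a=t-1/2$. Let $\chi\ge0$ be a translate of a fixed smooth function, positive exactly on $(a+r,a+r+2)$. Testing \eqref{lin} with $\chi$ gives
\[
\int v(s)\,q(s)\,ds=\int(\chi'+b\chi)v,\qquad q(s)=\int(\chi c)(s+s')\,d\nu(s').
\]
The function $q\ge0$ is bounded and vanishes outside $[a,t+4]$. It is bounded away from zero on $[t-1/4,t]$, because $r\in\supp\nu$. Since $\supp\chi\subset[t,t+4]$, this gives \eqref{back}. If instead there is a zero $z\in(t-1/2,t)$, apply the case just proved at $z$. Then use $\int_z^t|v|\le C\int_t^{t+1/2}|v|$, which follows from Lemma \ref{cone}(i).

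Gronwall's inequality bounds the $v^j$ on compact subsets of $[-2,\infty)$. Iterating \eqref{back} bounds them in $L^1_{\rm loc}(\R)$. The equation then gives bounds in $W^{1,1}_{\rm loc}$, and compactness in $C^1_{\rm loc}$. A limit $v$ is nonzero and satisfies \eqref{back}, so it is not eventually zero. It has segments in $\pm K_0$ at arbitrarily negative times. By Lemma \ref{cone}(iii) it is slow from every time.

Such a limit has simple zeros more than $1$ apart, and it has a segment in the open set $\pm K$ at some time in $[0,5]$. Properties (a)--(c) follow by contradiction.
\end{proof}

\begin{lemma}\label{dom}
Let $v$ be a slow and $u$ a rapid solution of two regular equations whose coefficients differ by $o(1)$ as $t\to\infty$. Then $Q(t)=\norm u_t/\norm v_t$ tends to zero exponentially.
\end{lemma}

\begin{proof}
First let the two equations be the same. By Lemma \ref{compact}(c) and Gronwall's inequality, there is $d\in(0,1)$ with this property:
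\begin{quote}
$(*)$ if $y$ is a solution slow from $t-T_0$, then every solution $\tilde y$ with $\norm{\tilde y-y}_t\le d\norm y_t$ is slow from $t+5$.
\end{quote}
Let $v$ be slow from $-T_0$, let $u$ be a rapid solution for $t\ge0$, and let $\norm u_0\le\norm v_0$. Then $v+du$ is slow from $5$. Suppose that $v+\lambda u$ is slow from $t-T_0$, where $\lambda>0$. Since $\pm\lambda u$ are rapid, $(*)$ gives $\norm v_t>d\norm{v+\lambda u}_t$ and $\norm{v+\lambda u}_t>d\norm v_t$. Hence
\[
\lambda\norm u_t\le\frac2d\min\{\norm v_t,\norm{v+\lambda u}_t\}.
\]
By $(*)$ again, $v+(1+d^2/2)\lambda u$ is slow from $t+5$. With $T_1=T_0+5$, induction and homogeneity give
\begin{equation}\label{dom1}
Q(jT_1)\le2d^{-2}(1+d^2/2)^{1-j}\,Q(0).
\end{equation}

In the general case put $T=2+jT_1$ with $j$ large. It suffices to show that $Q(t+T)\le Q(t)/2$ for all large $t$. If this fails along $t_i\to\infty$, translate both solutions by $t_i$ and normalize them there. Along a subsequence the translates of $v$ converge as in Lemma \ref{compact}. Those of $u$ converge on $[0,\infty)$, and their limit solves the same limit equation for $t\ge2$. This limit is rapid because $K$ is open. For the limits, $Q(T)\ge1/2$. On the other hand $Q(2)$ is bounded independently of $j$, by Gronwall's inequality and Lemma \ref{compact}(a). This contradicts \eqref{dom1}.
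\end{proof}

\section{Properties related to cycles with gates}

In this section $r$ is arbitrary. We construct equations whose solutions follow translates $Y(t+\eta\theta)$ of a periodic function. They ignore the delayed term except near finitely many times in each period, where the phase $\theta$ jumps.

\subsection{A recurrence for phase jumps and its realization}

Let $Y$ be smooth, of period $T>2r$, with exactly two critical points per period: a nondegenerate maximum at $0$ and a nondegenerate minimum at $L\in(0,T)$. Put $W=\bar Y$. We call $Y$ a \emph{cycle} if
\begin{itemize}
\item[(C1)] $W'(0)>0>W'(L)$;
\item[(C2)] $W(t)<W(t')$ whenever $Y(t)=Y(t')$ and $Y'(t)>0>Y'(t')$;
\item[(C3)] $Y$ changes sign and its zeros are more than $1$ apart; $W<Y$ where $Y\ge0$ and $Y'\ge0$; and $W>Y$ where $Y\le0$ and $Y'\le0$.
\end{itemize}
A set of \emph{gates} is a discrete $T$-periodic set $\G\subset\R$ that contains $0$ and $L$ and on which $W'\ne0$. A gate is \emph{free} if $Y'W'>0$ there, and \emph{locked} otherwise. We also require general position:
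\begin{itemize}
\item[(G)] $Y\ne0$ on $\G$, and $\nu(\{\sigma-t\})=0$ whenever $\sigma\in\G$, $Y(t)\in Y(\G)$ and $Y'(t)\ne0$.
\end{itemize}
Condition (G) can be achieved by arbitrarily small moves of the gates other than the extrema. Indeed, $\nu$ has only countably many atoms, and as a gate moves, the other time with the same value of $Y$ moves in the opposite direction.

For gates $\sigma'<\sigma$ define
\begin{equation}\label{weight}
p(\sigma,\sigma')=\frac1{W'(\sigma)}\int_{s>\sigma-\sigma'}Y'(\sigma-s)\,d\nu(s).
\end{equation}
This equals $1$ if $\sigma-\sigma'<1$, and $0$ if $\sigma-\sigma'\ge r$. We say that $\sigma$ \emph{sees} $\sigma'$ if $\sigma-\sigma'<r$. Consider the recurrence
\begin{equation}\label{model}
J_\sigma=\psi_\sigma(\rho_\sigma),\qquad\rho_\sigma=\sum_{\sigma'<\sigma}p(\sigma,\sigma')J_{\sigma'}.
\end{equation}
At locked gates $\psi_\sigma=-\mathrm{id}$. At free gates $\psi_\sigma=\psi_{\sigma+T}$ is any smooth nondecreasing function. We call $J_\sigma$ the \emph{jump} and $\rho_\sigma$ the \emph{reading} at $\sigma$. If $\theta$ is a step function with jumps $J_\sigma$, then
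\begin{equation}\label{phase}
\rho_\sigma=\theta(\sigma-)-\theta^*(\sigma),\qquad\theta^*(t)=\frac1{W'(t)}\int\theta(t-s)Y'(t-s)\,d\nu(s).
\end{equation}
Thus a locked gate resets $\theta$ to $\theta^*$.

A time $t_*\notin\G$ is a \emph{cut of width $n$} if all gates before $t_*$, except the last $n$, are at distance more than $r$ from all gates after $t_*$. The $n$ jumps before $t_*$ then determine the $n$ jumps before $t_*+T$. This defines the \emph{model map} $\M:\R^n\to\R^n$.

\begin{lemma}\label{real}
Let $\M$ be a model map, let $N\ge2$, and let $D$ be a closed ball with $\M^N(D)\subset\Int D$. Put $\Sigma=\{\phi:\phi(0)=Y(t_*)\}$. There are a smooth map $\iota:D\to\Sigma$, a neighbourhood $U$ of $\iota(D)$ in $\Sigma$, a smooth map $\pi:U\to D$, and smooth admissible functions $F_\delta$ for small $\delta>0$, such that:
\begin{itemize}
\item[(i)] $\pi\circ\iota$ is as close to $\M^N$ in $C^1(D)$ as we prescribe;
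\item[(ii)] after a smooth increasing change of the variable $x$ that fixes $0$, the equation with $F_\delta$ has a return map $P_\delta:U\to\Sigma$, and $P_\delta\to\iota\circ\pi$ in $C^1$ as $\delta\to0$;
\item[(iii)] solutions whose returns stay in $U$ are eventually slowly oscillating.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct a weakly monotone equation
\begin{equation}\label{weak}
x'=G(x,w),\qquad w=\overline{g(x)},\qquad\partial_2G\le0,\quad g'\ge0.
\end{equation}
Small parameters $\eps,\eps',\kappa,\eta$ will be chosen in this order.

\emph{Step 1: the function $g$.} Take $g$ smooth with $0\le g'\le2$, constant within distance $\eps$ of each point of $Y(\G)$, and equal to the identity at distance more than $3\eps$ from $Y(\G)$. Put $W_\eps=\overline{g(Y)}$. Then $W_\eps\to W$ uniformly. By (G) and dominated convergence, for each gate $\sigma$,
\begin{equation}\label{conv}
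\int\big|(g\circ Y)'(t-s)-Y'(\sigma-s)\big|\,d\nu(s)\to0\qquad\text{as }(t,\eps)\to(\sigma,0).
\end{equation}
So for small $\eps$ the sign of $W_\eps'$ is that of $W'(\sigma)$ on a fixed neighbourhood of $\sigma$. Using this near the extrema, and uniform convergence elsewhere, we see that (C1) and (C2) hold for $W_\eps$. The inequalities in (C3) hold between $W_\eps$ and $g(Y)$.

\emph{Step 2: making $Y$ a solution.} The closed curve $(Y,W_\eps)$ consists of a lower graph, on which $Y$ rises, and an upper graph, on which $Y$ falls. By Step 1 and a partition of unity there is a smooth function $\Gamma$ such that
\begin{itemize}
\item its graph passes strictly between these two graphs, away from their endpoints;
\item $\Gamma=W_\eps(0)$ near $Y(0)$, and $\Gamma=W_\eps(L)$ near $Y(L)$;
\item $\Gamma=0$ near $0$ and near $\pm\infty$, and $\xi(\Gamma(\xi)-g(\xi))<0$ for $\xi\ne0$.
\end{itemize}
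Write $Y'=h_\pm(Y)$ on the rising and falling parts. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\xi$ in a compact subinterval of $(Y(L),Y(0))$, and $A$ large, set
\[
G(\xi,w)=h_+(\xi)\,\chi\big(A(\Gamma(\xi)-w)\big)+h_-(\xi)\,\chi\big(A(w-\Gamma(\xi))\big).
\]
Near each extremum, (C1) lets us write $Y'=f(W_\eps)$ with $f$ smooth, bounded and decreasing on $\R$. Use $G=f(w)$ for $\xi$ near the extreme value, and $G=0$ for $\xi$ outside the range of $Y$. Patch these definitions by a partition of unity in $\xi$.

The resulting $G$ is bounded, $\partial_2G\le0$, $(\Gamma(\xi)-w)G\ge0$, and $Y$ solves \eqref{weak}. We arrange that near the curve $G$ is independent of $w$, except where $\xi$ is within $\eps/4$ of an extreme value.

\emph{Step 3: inserting the gates.} At locked gates replace $-\mathrm{id}$ by $-(1-\eps')\mathrm{id}$. Make every $\psi_\sigma$ bounded by changing it outside a large interval, keeping it monotone with $\psi_\sigma'>-1$. Let $\lambda$ be smooth and nondecreasing, equal to $0$ for $s\le1/3$ and to $1$ for $s\ge2/3$. Put
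\[
V_\sigma(s,\zeta)=\lambda'(s)\,\psi_\sigma\big((\mathrm{id}+\lambda(s)\psi_\sigma)^{-1}(\zeta)\big).
\]
The time-one map of $d\zeta/ds=V_\sigma$ is $\mathrm{id}+\psi_\sigma$, and $V_\sigma$ is monotone in $\zeta$ in the same direction as $\psi_\sigma$.

Let $\sigma_1$ be the first time after $\sigma$ with $|Y(\sigma_1)-Y(\sigma)|=\eps/2$. Let $\alpha$ and $\beta$ be the local inverses of $Y$ and $W_\eps$ at $\sigma_1$, with $\beta$ extended monotonically to $\R$. For $\xi\in Y([\sigma_1,\sigma_1+\kappa])$, on the side of $\Gamma$ that contains this arc of the curve, multiply $G$ by
\[
1+\frac\eta\kappa V_\sigma\Big(\frac{\alpha(\xi)-\sigma_1}\kappa,\frac{\alpha(\xi)-\beta(w)}\eta\Big).
\]
For small $\eta$ this factor is positive. The product is smooth, because here $G$ vanishes near the graph of $\Gamma$. It still satisfies $\partial_2G\le0$, because $Y'W_\eps'\,\partial_\zeta V_\sigma\ge0$ on the arc for both kinds of gate.

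\emph{Step 4: the jumps.} Suppose that the history of a solution satisfies
\begin{equation}\label{block}
g(x(t))=g\big(Y(t+\eta\theta(t))\big),
\end{equation}
where $\theta$ is a step function that jumps only at gates, with values in a fixed bounded set. Suppose also that $x$ currently follows the corresponding translate of $Y$. For small $\eta$ this form persists over any fixed number of periods. Indeed, between gates $x$ solves the same autonomous ordinary differential equation as $Y$, and all changes of phase happen while $g(x)$ is constant. In particular $w$ is a smooth function of $t$ and of finitely many numbers $\eta\theta$.

On the arc of Step 3 write $\alpha(x(t))=t+\eta\vartheta(t)$ and $\beta(w(t))=t+\eta\vartheta^*(t)$. Then
\[
\vartheta'=\frac1\kappa V_\sigma\Big(\frac{t+\eta\vartheta-\sigma_1}\kappa,\ \vartheta-\vartheta^*\Big).
\]
As $\eta\to0$, the function $\vartheta^*$ converges, with its derivatives in the earlier phases, to the expression $\theta^*$ in \eqref{phase} formed with $g(Y)$ and $W_\eps$. As $\kappa\to0$, passage through the arc becomes the map $\mathrm{id}+\psi_\sigma$ acting on $\vartheta-\vartheta^*(\sigma_1)$.

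At an extremum the phase also changes during the turn that precedes the arc. That change is bounded in $C^1$ as $\eta\to0$, for fixed $\eps$. The gate is locked, so the arc multiplies its effect by $\eps'$.

Now use \eqref{conv} and (G). On any prescribed compact set, the jump at each gate is a smooth function of the earlier jumps, as close in $C^1$ to \eqref{model} as we wish. It does not depend on jumps at distance more than $r$.

\emph{Step 5: the return map.} For $z\in D$, start at time $t_*$ with $x(t_*)=Y(t_*)$ and a history \eqref{block} with $\theta(t_*)=0$, whose last $n$ jumps are $z$. Let $\iota(z)\in\Sigma$ be the segment after one revolution.

A solution starting at any $\phi\in\Sigma$ near $\iota(D)$ follows translates of $Y$ between gates. So its history has the form \eqref{block} after time $r$. Let $\pi(\phi)$ be its last $n$ jumps before the end of revolution $N-1$. These jumps determine the next revolution. Hence the return map after $N$ revolutions is exactly $\iota\circ\pi$, and Step 4 gives (i).

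Finally put $g_\delta=(1-\delta)g+\delta\,\mathrm{id}$ and $G_\delta=G+\delta\tanh(\Gamma(\xi)-w)$. Smooth dependence on $\delta$ gives the convergence in (ii). Solutions stay near translates of $Y$ and cross zero transversally, so (C3) gives (iii). The variable $y=g_\delta(x)$ solves \eqref{eq} with
\[
F_\delta(g_\delta(\xi),w)=g_\delta'(\xi)\,G_\delta(\xi,w).
\]
Clearly (H1) holds. The sign of $F_\delta$ is that of $\Gamma(\xi)-w$, which gives (H2) for small $\delta$, with $\partial_1F_\delta(0,0)=0$. Since $F_\delta$ is bounded, a solution with $|y(t)|$ large has had constant sign on $[t-r,t]$. Then $y(t)y'(t)<0$, and (H3) follows.
\end{proof}

\subsection{Distributions that are not log-concave}

In this subsection $\nu$ is not log-concave.

\begin{lemma}\label{signs}
There are a cycle with $L=3r$ and $T=6r$, a number $\tau\in(0,1)$, and times $-r<u_+<u_-<-1$, such that the numbers $c_\pm=p(0,u_\pm)-p(\tau,u_\pm)$ satisfy $c_+>0>c_-$. These inequalities persist under small changes of $\tau$ and $u_\pm$.
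\end{lemma}

\begin{proof}
For $\tau\in(0,1)$ take a lattice $a+\tau\mathbb Z$ that contains no atom of $\nu$. Put $I_j=[a+j\tau,a+(j+1)\tau)$ and $\nu_j=\nu(I_j)$. We claim that for some such lattice
\begin{equation}\label{viol}
\nu_{l+1}\nu_j>\nu_l\nu_{j+1}\qquad\text{for some }j<l.
\end{equation}
Otherwise each sequence $(\nu_j)$ is log-concave without internal zeros. Let $\tau\to0$. If $\nu$ has an atom, the two terms adjacent to it tend to zero, and log-concavity forces $\nu$ to be a point mass. If $\nu$ has no atom, interpolate $\log(\nu_j/\tau)$ linearly between lattice points. This gives a log-concave function whose integral over $I_j$ lies between $\nu_j$ and $\nu_{j+1}$. Since $\sum|\nu_{j+1}-\nu_j|\le2\max\nu_j\to0$, these functions converge weakly to $\nu$. By Lemma \ref{lc}, $\nu$ is log-concave in either case. This proves the claim.

Put $u_-=-a-l\tau$. Since $\nu_j,\nu_{l+1}>0$, we have $\tau-r<u_-<-1$. If $Y'$ were the indicator function of $(-I_l)\cup(-I_j)$, then \eqref{weight} and \eqref{viol} would give
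\[
p(0,u_-)=\frac{\nu_l}{\nu_l+\nu_j}<\frac{\nu_{l+1}}{\nu_{l+1}+\nu_{j+1}}=p(\tau,u_-).
\]
Only the values of $Y'$ on $[-r,\tau-1]$ enter here. Choose $Y'$ on this interval to be a smooth positive approximation for which the inequality persists. For any $u_+\in(-r,\tau-r)$ we have $p(0,u_+)>0=p(\tau,u_+)$. Both inequalities are stable, since the lattice contains no atom.

Extend $Y$ to a smooth even function with $Y(t+3r)=-Y(t)$, with $Y'>0$ on $(-3r,0)$, and with $Y''(0)<0$. Then (C1) and (C3) are immediate. Condition (C2) holds because
\[
W(t)-W(-t)=\int\big(Y(t-s)-Y(t+s)\big)\,d\nu(s)>0\qquad(0<t<3r).\qedhere
\]
\end{proof}

Fix $n\ge2$ and a small $h>0$. Write $C(a)=\{a-(n-1)h,\dots,a-h,a\}$, and define six \emph{clusters}
\[
C_j=C\big(h+j(r-\tfrac23h)\big),\qquad C_{3+j}=C\big(3r+j(r-\tfrac13h)\big)\qquad(j=1,2,3).
\]
Thus $C_3$ ends at $L-h$ and $C_6$ ends at $T-h$. Number the points of each cluster $1,\dots,n$ in increasing order. Replace the first point of $C_6$ by the two points $T+u_\pm$, both numbered $1$, and denote their jumps by $J_\pm$.

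The gates are these clusters together with $0,\tau,L$, repeated periodically and moved slightly so that (G) holds. Since $\nu\ne\delta_r$, we have $W'<0$ on $[r,3r]$ and $W'>0$ on $[4r,6r]$. So for small $h$ all cluster gates are free, while $0,\tau,L$ are locked. The time $t_*=3r/2$ is a cut of width $n$, and the model map acts on the jumps in $C_1$.

Let $\rho_i^\circ$ be the reading at gate $i$ of a cluster, with the contributions of that cluster omitted. Let $J_j$ be the jumps of the preceding cluster. Then
\begin{align}
\rho_i^\circ&=\sum_{j\ge i}m_{ij}J_j&&\text{in }C_2,C_3,C_5,C_6,\label{ra}\\
\rho_i^\circ&=\sum_{j\ge i}m_{ij}(J_1+\dots+J_j)&&\text{in }C_4,\label{rb}\\
\rho_i^\circ&=\sum_{j>i}m_{i+1,j}(J_2+\dots+J_j)+\ell_i(J_+,J_-)&&\text{in }C_1,\ i<n,\label{rc}\\
\rho_n^\circ&=m_0\,(c_+J_++c_-J_-)&&\text{in }C_1.\label{rd}
\end{align}
Here the $\ell_i$ are linear and $m_0>0$. The coefficients $m_{ij}$ depend on the gate. They satisfy $m_{ij}\ge0$ and $m_{ii}>0$, and in \eqref{ra} all of them are positive.

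To check \eqref{ra}, note that gate $i$ sees exactly the gates $j\ge i$ of the preceding cluster, and that $Y'/W'>0$ in the integral \eqref{weight}. For \eqref{rb}, the locked gate $L$ has jump $J_{n+1}=-(J_1+\dots+J_n)$. Gate $i$ of $C_4$ sees the gates $i+1,\dots,n+1$, with weights that are negative and nonincreasing. Summation by parts gives \eqref{rb}. Finally, by \eqref{model}, the jumps at the locked gates $T$ and $T+\tau$ are
\[
-(J_2+\dots+J_n)-\sum_\pm p(0,u_\pm)J_\pm\qquad\text{and}\qquad c_+J_++c_-J_-.
\]
Give $T$ the number $n+1$. Then gate $i$ of the next $C_1$ sees the gates $i+2,\dots,n+1$ and the gate $T+\tau$. The same summation gives \eqref{rc} and \eqref{rd}.

Consider linear functions $\psi_\sigma(\rho)=a_\sigma\rho$ at the free gates. Require all gains $a_\sigma$ to be positive, except that the gain at exactly one of $T+u_\pm$ is zero. By \eqref{ra}--\eqref{rd}, the resulting model maps are invertible matrices. Let $S$ be the semigroup that they generate.

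\begin{lemma}\label{GL}
$S$ contains every matrix of positive determinant.
\end{lemma}

\begin{proof}
\emph{Step 1: sign patterns.} Suppose that the $\rho_i^\circ$ in a cluster have signs $s=(s_1,\dots,s_n)\in\{\pm1\}^n$. By choosing the gains, we can make its jumps a small positive multiple of any vector with these signs.

Let $b(j)$ be the number of sign changes in $s_1,\dots,s_j$, and put $\theta_j=s_j\,j\,\epsilon^{b(j)}$ and $\theta_0=0$. For small $\epsilon>0$, the three vectors
\[
(\theta_j),\qquad(\theta_j-\theta_{j-1}),\qquad\Big(\sum_{j\ge i}m_{ij}\theta_j\Big)
\]
all have the signs $s$. By \eqref{ra} and \eqref{rb}, the pattern $s$ can therefore be passed unchanged from $C_1$ to $C_6$.

In $C_6$, apply the same choice to $J_2,\dots,J_n$, and take the remaining jump much smaller. By \eqref{rc} and \eqref{rd}, the next pattern is $(s_2,\dots,s_n,\pm1)$. The last sign is at our disposal, since we may use either $u_+$ or $u_-$. After $n$ periods we can reach any pattern.

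So let $z$ be any vector of jumps in $C_1$ for which all $\rho_i^\circ$ in $C_2$ are nonzero. Then $Sz$ contains a positive multiple of every vector without zero coordinates. This applies to an open dense set of $z$, which includes the basis vector $e_n$.

\emph{Step 2: $S$ has interior points.} For a product $g$ of generators, let $\mathfrak h(g)$ be the span of the matrices $(\partial_ag)g^{-1}$, where $a$ runs over the positive gains in all its factors. Then
\[
\mathfrak h(gg')=\mathfrak h(g)+g\,\mathfrak h(g')\,g^{-1}.
\]
Hence $\mathfrak v=\sum_g\mathfrak h(g)$ is invariant under conjugation by $S$. Also, if $\dim\mathfrak h(g)$ is maximal, then $g\mathfrak vg^{-1}\subset\mathfrak h(g)$. By the submersion theorem, it suffices to show that $\mathfrak v$ contains all matrices.

Let $g$ be a generator, and let $a_1,\dots,a_n$ be its gains in $C_1$, so that $J_i=a_i(\rho_i^\circ+J_1+\dots+J_{i-1})$ there. Only column $i$ of $(\partial_{a_i}g)g^{-1}$ is nonzero, and it is proportional to
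\[
\big(0,\dots,0,\,1,\,a_{i+1},\,a_{i+2}(1+a_{i+1}),\,\dots\big).
\]
Varying $a_n$ shows that $\mathfrak v$ contains all matrices with range $\R e_n$. By conjugation it contains all matrices with range $\R ge_n$, for $g\in S$. These lines span $\R^n$ by Step 1.

\emph{Step 3: transitivity.} For $z,z'\ne0$ the sets $(\Int S)z$ and $(\Int S)^{-1}z'$ are open. Since $\Int S$ is an ideal of $S$, Step 1 shows that it acts transitively on lines.

The same is true of $S^+=\{g\in S:\det g>0\}$. To see this, we may assume that both signs of the determinant occur in $\Int S$. The images of a given line under the two kinds of elements form two nonempty open sets that cover projective space, so they meet. Returning from a common image, we find an element of $S$ with negative determinant that fixes the given line. This element can be used to correct the sign.

By Lemma \ref{sm}, the map $g\mapsto g/(\det g)^{1/n}$ sends $S^+$ onto $SL_n(\R)$. It therefore sends the ideal $\Int S^+$ onto $SL_n(\R)$ as well.

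\emph{Step 4: scalars.} By compactness there is $C$ such that every rotation has a multiple in $\Int S$ with factor in $[1/C,C]$. Write $g\in S^+$ as $R\Delta R'$, with $R,R'$ rotations and $\Delta$ positive diagonal. The $n$ cyclic permutations of the entries of $\Delta$ are conjugates of $\Delta$ by rotations, and their product is $(\det g)I$. So $\lambda(\det g)I\in\Int S$ for some $\lambda\in[C^{-2n},C^{2n}]$.

By varying $a_n$ and squaring, we can make $\det g$ arbitrarily large or small. Thus $\{\lambda>0:\lambda I\in\Int S\}$ is an open semigroup with elements on both sides of $1$, and so it contains $1$. A semigroup containing a neighbourhood of $I$ contains the whole identity component.
\end{proof}

The next lemma lets us use different functions $\psi_\sigma$ in different periods.

\begin{lemma}\label{multi}
Let $\M_1,\dots,\M_N$ be model maps for these gates, $N\ge2$, and let $D\subset\R^n$ be bounded. There are a model map $\M$ and a point $z_0$ such that
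\[
\M^N(z_0+z)=z_0+\M_N\circ\dots\circ\M_1(z)\qquad(z\in D).
\]
\end{lemma}

\begin{proof}
We construct an $NT$-periodic family of jumps that obeys \eqref{model} at locked gates and is \emph{ordered} at each free gate. This means that the $N$ readings at that gate are distinct, and that the $N$ jumps are in the same strict order. Being ordered is an open condition on the jumps at the free gates.

Let $z_m$, $m\in\mathbb Z/N$, be distinct numbers. In period $m$, give the last gate of each of $C_1,\dots,C_5$ the jump $z_m$, and put
\[
J_-=Az_m,\qquad J_+=(z_{m+1}-c_-Az_m)/c_+,
\]
with $A$ large. Give all other free gates the jump $0$. Then $c_+J_++c_-J_-=z_{m+1}$, and both $J_\pm$ increase strictly with $z_m$. By \eqref{ra}, \eqref{rb} and \eqref{rd}, the family is ordered at these seven gates.

By \eqref{ra}, the readings at the other gates of $C_2,C_3,C_5,C_6$ also increase strictly with $z_m$. Give those gates small positive multiples of their readings as jumps. It remains to treat the gates $i<n$ of $C_4$ and $C_1$. By \eqref{rb} and \eqref{rc}, their readings contain $J_1$ and $J_2$, respectively, with a positive coefficient. A small change of these jumps makes the readings distinct, and we proceed as before with still smaller multiples.

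Let $J_\sigma^m$ and $\rho_\sigma^m$ be the resulting jumps and readings in the $m$-th period after the cut. Let $\psi_\sigma^m$ be the functions defining $\M_m$, and let $C$ bound all readings met in computing $\M_N\circ\dots\circ\M_1$ on $D$. For large $\lambda$, the prescriptions
\[
\psi_\sigma(\lambda\rho_\sigma^m+\rho)=\lambda J_\sigma^m+\psi_\sigma^m(\rho)\qquad(|\rho|\le C,\ 1\le m\le N)
\]
extend to a smooth nondecreasing function $\psi_\sigma$. Readings are linear in the jumps. So these functions define the required $\M$, with $z_0$ equal to $\lambda$ times the vector of jumps before the cut.
\end{proof}

\begin{lemma}\label{approx}
On any ball, every smooth orientation preserving diffeomorphism $\Phi$ of $\R^n$ is a $C^1$ limit of compositions of model maps.
\end{lemma}

\begin{proof}
By Lemma \ref{GL}, these compositions include all matrices of positive determinant, and in particular $I$. Changing $\psi_\sigma$ at the last gate before the cut, we also obtain $(z_1,\dots,z_{n-1},H(z_n))$ for every increasing diffeomorphism $H$. By conjugation we obtain the flows of all vector fields $\varphi(\ell(z))\,e$, where $\varphi\in C_c^\infty(\R)$, $\ell$ is a linear form, and $\ell(e)\ne0$.

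For fixed $e\ne0$ the powers of such forms span all polynomials. So on a compact set every polynomial vector field is a finite sum of fields of this type. Finally, $\Phi$ is isotopic to the identity, and hence on a ball it is the time-one map of a smooth time-dependent vector field. Approximate this field by polynomial fields that are piecewise constant in time, and apply the Lie product formula.
\end{proof}

\subsection{Wide uniform distributions}

\begin{lemma}\label{wide}
Let $r>2$ and let $\nu$ be uniform on $[1,r]$. There is a cycle with gates and a cut of width $1$ such that every smooth function on $[-1,1]$ is the restriction of a model map.
\end{lemma}

\begin{proof}
Choose $d>0$ with $2d<\min\{1,r-2\}$, and put $L=1+d$. Let $Y$ fall by a large amount $\Lambda$ on $[0,d/2]$ and by $1$ on $[d/2,L]$. Let it then rise with slope $1$, except near the two ends of $[L,T]$, where it is rounded off independently of $\Lambda$. We have $(r-1)W'(t)=Y(t-1)-Y(t-r)$, which equals $-\Lambda+O(1)$ on $[L,r]$. So (C1) holds. For large $\Lambda$ we also have
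\[
\max\{Y(1),Y(L+r)\}<W(L)<W(0).
\]

The function $W$ increases on $[0,1]$ and is concave on $[1,L]$. Hence $W>W(0)$ on $(0,1]$ and $W>W(L)$ on $[0,L)$. Since $W'\le O(1)$ on $[r,L+r]$, we have $W<W(L)$ on $(L,L+r]$. On $[L+r,T)$ we have $W<Y$ and $W<W(0)$. This gives (C2): compare with $W(0)$ at levels at least $Y(1)$, and with $W(L)$ at lower levels. After adding a constant to $Y$ so that $Y(L+r)<0<W(L)$, we also have (C3).

Take the locked gates $0$, $L$ and $L+d$. Take free gates $u_+\in(-r,L-r)$ and $u_-\in(L+d-r,-1)$. Add a chain of free gates, with gaps less than $r$, from $L+r+d/2$ to a time slightly less than $T-r$. We choose them so that (G) holds. There is a cut of width $1$ just after $L+d$.

Let $z=J_{L+d}$, and use $\psi_\sigma=\mathrm{id}$ along the chain. The jumps there are positive multiples of $z$. So the jumps at $T+u_\pm$ can be arbitrary smooth nondecreasing functions $\varphi_\pm(z)$. The locked gates do not see the chain. Hence $\M=c_+\varphi_++c_-\varphi_-$ for some constants $c_\pm$, and it suffices to show that $c_+>0>c_-$.

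Let $\theta$ be $0$ before $u_\pm$ and $1$ on $(u_\pm,0)$. By \eqref{phase}, the gate $0$ resets $\theta$ to a number $\beta_\pm\in(0,1)$ independent of $\Lambda$. By \eqref{phase} again,
\[
c_\pm=\theta^*(L+d)-\theta^*(L)=\frac1\Lambda\int_{L-r}^{L+d-r}(\theta-\beta_\pm)\,dt+O(\Lambda^{-2}).
\]
The integral is $(1-\beta_+)d$ for $u_+$ and $-\beta_-d$ for $u_-$.
\end{proof}

\section{The open dense conjecture for distributed delays}

\subsection{Time shifts and eventually slowly oscillating solutions}

In this subsection $r\le2$, $\nu$ is log-concave and $F$ is admissible. Let $x,y$ be solutions of \eqref{eq}, and put $d_\eta=x-y(\cdot+\eta)$. For large $t$, each of $x$, $y$, $x'$, $y'$ and $d_\eta$ solves an equation \eqref{lin}. By (H1) and (H3) these equations are regular, with data independent of $\eta$. Define
\[
H(x,y)=\{\eta\in\R:d_\eta\text{ is slow}\}.
\]
Since $K$ is open, this set is open, and for $\eta$ in a compact subset the $d_\eta$ are slow from a common time.

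\begin{lemma}\label{shift}
If $\eta_*\in\partial H(x,y)$, then $d_{\eta_*}(t)\to0$. Moreover, either $y'$ is slow or $y(t)\to0$.
\end{lemma}

\begin{proof}
As $\eta\to\eta_*$ we have $d_\eta\to d_{\eta_*}$, uniformly for large $t$. If $\limsup\norm{d_{\eta_*}}_t>0$, apply Lemma \ref{compact}(c) to $d_\eta$ with $\eta\in H(x,y)$ near $\eta_*$. It shows that $d_{\eta_*}$ is slow, which is impossible at a boundary point. So $d_{\eta_*}\to0$.

Since $y'$ is uniformly continuous, it follows that
\[
\limsup_{t\to\infty}\Big|\frac{d_\eta(t)}{\eta_*-\eta}-y'(t+\eta_*)\Big|\to0\qquad\text{as }\eta\to\eta_*.
\]
If $y'\not\to0$, the same argument shows that $y'$ is slow. If $y'\to0$, the omega-limit set of $y$ consists of equilibria, and $y\to0$ by (H2).
\end{proof}

\begin{lemma}\label{unord}
If $x$ and $y$ are rapid, then $x-y$ is rapid.
\end{lemma}

\begin{proof}
Suppose that $0\in H=H(x,y)$.

\emph{Case 1: $H\ne\R$.} The derivative $y'$ is not slow. Otherwise Rolle's theorem and Lemma \ref{compact}(b) would give $y$ at most $T/(1+\delta)+2$ zeros in late intervals of length $T$, contrary to Lemma \ref{density}. By Lemma \ref{shift}, both $x$ and $y$ tend to $0$. So the coefficients of the equations for $x$, $y$ and $x-y$ have the same limits. Lemma \ref{dom} gives $\norm x_t+\norm y_t=o(\norm{x-y}_t)$, which is absurd.

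\emph{Case 2: $H=\R$.} Fix a large $T$, and then a sufficiently late interval $I=[a,a+T]$. Slow solutions have simple zeros, so
\[
Z(t,s)=\big(x(t)-y(s),\,x'(t)-y'(s)\big)\ne0\qquad\text{on }I\times I.
\]
Let $\Theta$ be a continuous argument of $Z$, measured clockwise.

For fixed $s$, the function $\Theta(\cdot,s)$ cannot drop by more than $2\pi$. Indeed, if $y'(s)\ge0$, then $x'(t)>0$ whenever $Z$ is on the upper vertical half-axis, so this half-axis is crossed only clockwise. If $y'(s)<0$, the same holds for the lower half-axis. By symmetry, $\Theta(t,\cdot)$ cannot drop by more than $2\pi$ either.

Among the zeros of $x$ and $y$ in $I$ with nonnegative derivative, choose one with the least derivative. By symmetry assume that it is a zero $s_0$ of $y$. Since $Z\ne0$, every zero $t\in I$ of $x$ has $x'(t)<0$ or $x'(t)>y'(s_0)\ge0$. So these zeros are simple, and $\Theta(\cdot,s_0)$ gains exactly $\pi$ between consecutive ones. By Lemma \ref{density} there are at least $T-4$ of them. Therefore $\Theta$ gains at least $\pi T-O(1)$ along the path
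\[
(a,a)\to(a,s_0)\to(a+T,s_0)\to(a+T,a+T).
\]
Along the diagonal it gains at most $\pi T/(1+\delta)+O(1)$, by Lemma \ref{compact}(b) applied to $x-y$. For large $T$ this is a contradiction.
\end{proof}

\begin{lemma}\label{PB}
A slow solution $x$ tends to $0$, or its omega-limit set is a slowly oscillating periodic orbit.
\end{lemma}

\begin{proof}
Assume that $x\not\to0$.

\emph{Step 1.} Let $v$ be $x$ or $x'$, and suppose that $v$ is slow. We claim that there is no sequence $t_j\to\infty$ such that $x(t_j+\cdot)\to0$ locally uniformly and $v$ has constant sign on $[t_j-j,t_j+j]$.

Otherwise Lemma \ref{compact} gives a positive solution on $\R$ of the linearization $u'=bu-c\bar u$ at $0$, where $b\le0<c$. Put $\gamma=\inf(-u'/u)\ge0$. Then $\bar u\ge e^\gamma u$, so $\gamma\ge ce^\gamma$ and $c\le1/e$. A characteristic root $\lambda=b-c\int e^{-\lambda s}d\nu(s)$ with $\operatorname{Re}\lambda\ge0$ would have $|\operatorname{Im}\lambda|\le1/e$. Then $\cos(s\operatorname{Im}\lambda)>0$ on $[1,2]$, which forces $\operatorname{Re}\lambda<0$. So $0$ is asymptotically stable and $x\to0$, a contradiction.

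\emph{Step 2: $x$ has arbitrarily large zeros.} Suppose that $x>0$ eventually; the other case is symmetric. Choose $t_j\to\infty$ such that $x(t_j)\to m=\liminf x$ and $x(t_j+\cdot)\to y$ in $C^1_{\rm loc}$. Then $y\ge m=y(0)$, so
\[
0=y'(0)=F(m,\bar y(0))\le F(m,m).
\]
By (H1) and (H2), $F(\xi,\xi)<0$ for $\xi>0$. Hence $m=0$. Lemma \ref{compact}(a) gives $\norm x_{t_j}\to0$, and the first part of that lemma gives $y=0$. This contradicts Step 1.

\emph{Step 3: $x'$ is slow.} By Step 2 and Lemma \ref{cone}, there are large $t,s$ with $x_t\in K$ and $x_s\in-K$. Since $K$ is a convex cone, $x_t-x_s\in K$. So $H=H(x,x)$ is nonempty. It is symmetric and does not contain $0$. Thus it has a boundary point, and $x'$ is slow by Lemma \ref{shift}.

The intervals of monotonicity of $x$ have bounded length. Otherwise some translates of $x$, monotone on longer and longer intervals, would converge to a constant. That constant would be $0$, contrary to Step 1. So the late extrema $t_0<t_1<\cdots$ of $x$ are nondegenerate, and $1<t_{i+1}-t_i\le\ell$ for some $\ell$.

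\emph{Step 4.} Suppose that $H$ has a boundary point $\eta>0$. Then $x(\cdot+\eta)-x$ is rapid and tends to $0$. So the coefficients of its equation are asymptotic to those of the equation for $x'$. By Lemma \ref{dom} it decays exponentially. Hence $x(\cdot+j\eta)$ converges to an $\eta$-periodic solution as $j\to\infty$.

Otherwise $H=\R\setminus\{0\}$. The differences $x(\cdot+\eta)-x$ with $0<\eta\le3\ell$ are then slow from a common time; for small $\eta$, compare the difference quotient with $x'$. So the curve $(x,x')$ does not meet itself on late intervals of length $3\ell$.

Let $A_i$ be the arc of this curve over $[t_i,t_{i+1}]$. It is a graph over an interval of length $l_i=|x(t_{i+1})-x(t_i)|$, with both ends on the horizontal axis. The arcs lie alternately above and below that axis. If $l_{i+1}<l_i$, then $A_{i+2}$ starts between the ends of $A_i$ and cannot meet $A_i$, so $l_{i+2}<l_{i+1}$. Thus $(l_i)$ is eventually monotone, and so is $x(t_{2i})$. Lemma \ref{compact}(a) gives
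\[
\norm{x_{t_{2i+2}}-x_{t_{2i}}}\le C\,|x(t_{2i+2})-x(t_{2i})|,
\]
and the right side is summable. So $x_{t_{2i}}$ converges. Its limit is periodic, with any limit point of $t_{2i+2}-t_{2i}$ as a period.

In both cases the omega-limit set is the orbit of a periodic solution. This solution is nonzero, hence nonconstant by (H2), and it is slowly oscillating by Lemma \ref{compact}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{main}
Let $\nu$ be a probability measure with $\min\supp\nu=1$ and $\max\supp\nu=r$.
\begin{itemize}
\item[(i)] Let $r\le2$, let $\nu$ be log-concave, and let $F$ be admissible. Then $\DES$ is open and dense in $X$. Its complement meets each translate of the plane of affine functions in at most one point. For every $\phi\in\DES$, the set $\omega(\phi)$ is $\{0\}$ or a slowly oscillating periodic orbit.
\item[(ii)] If $\nu$ is not log-concave, then $\nu$ is universal, whatever the value of $r$.
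\item[(iii)] If $r>2$ and $\nu$ is uniform on $[1,r]$, then there are a smooth admissible $F$ and a point $\phi\in\DES$ such that $\omega(\phi)$ is neither $\{0\}$ nor a periodic orbit.
\end{itemize}
\end{main}

\begin{cor}\label{iff}
Let $r\le2$. The following are equivalent.
\begin{itemize}
\item[(a)] $\nu$ is log-concave.
\item[(b)] For every admissible $F$, the points $\phi$ for which $\omega(\phi)$ is $\{0\}$ or a periodic orbit form a residual subset of $X$.
\item[(c)] $\nu$ is not universal.
\end{itemize}
\end{cor}

\begin{rem}
By (i), $\DES$ is also prevalent in the sense of \cite{HSY}. The conclusion of (ii) persists under $C^1$-small perturbations of $F$.

Parts (ii) and (iii) use the whole admissible class, and we do not claim them for the subclass $-\mu\xi+f(w)$. They show that the Poincar\'e--Bendixson property fails. They do not decide whether $\DES$ remains dense for those distributions.
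\end{rem}

\begin{proof}[Proof of the main theorem]
(i) By Lemma \ref{density}, $\phi\in\DES$ exactly when $x^\phi$ has a segment in $\pm K$. This is an open condition. If $\phi-\tilde\phi$ is a nonzero affine function, then $x^\phi-x^{\tilde\phi}$ is slow by Lemma \ref{cone}(iv). By Lemma \ref{unord}, at least one of $\phi,\tilde\phi$ lies in $\DES$. This proves the statement about planes, and hence density. The last assertion is Lemma \ref{PB}.

(ii) Let $\Phi$ be as in Definition \ref{univ}. Take a closed ball $D$ slightly larger than $B$ with $\Phi(D)\subset\Int B$. By Lemmas \ref{approx} and \ref{multi}, after a translation of $\R^n$, some iterate $\M^N$ of a model map is as close to $\Phi$ in $C^1(D)$ as we wish. Apply Lemma \ref{real}.

The map $\Phi_0=\pi\circ\iota$ is $C^1$-close to $\Phi$, so it is an embedding. Hence $\iota$ is an embedding, and $z=\Phi_0^{-1}\circ\pi$ is a smooth left inverse of $\iota$ near $\iota(B)$. The normal bundle of $\iota(B)$ is trivial, so $z$ can be completed to tubular coordinates $(z,\zeta)$ in which $\iota(B)=\{\zeta=0\}$. We scale $\zeta$ so that they cover $B\times B_E$. In these coordinates $\iota\circ\pi$ is the map $(z,\zeta)\mapsto(\Phi_0(z),0)$. For small $\delta$, the function $F_\delta$ and the map $P_\delta$ have the properties in Definition \ref{univ}.

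(iii) By Lemma \ref{wide}, there is a model map $\M$ that sends $D=[-1,1]$ into its interior and stretches each of two disjoint closed intervals $A_0,A_1\subset(-\frac12,\frac12)$ over $[-\frac12,\frac12]$. The same then holds for $\M^2$. Apply Lemma \ref{real} with $N=2$. For small $\delta$ we have $P_\delta(U)\subset U$, and $\pi\circ P_\delta$ is uniformly close to $\M^2\circ\pi$.

Consider arcs in $U$ whose image under $\pi$ contains $A_0\cup A_1$. The arc $\iota(D)$ is one of them. For each $i$, any such arc has a subarc in $\pi^{-1}(A_i)$ whose image under $P_\delta$ is again such an arc. By nested compactness, every sequence of $0$'s and $1$'s is the itinerary of an orbit. The corresponding solutions are eventually slowly oscillating and do not tend to $0$. A solution that approaches a periodic orbit has an eventually periodic itinerary, so any other itinerary gives the required $\phi$.
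\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Part (i) gives (a)$\Rightarrow$(b), and part (ii) gives (c)$\Rightarrow$(a). To prove (b)$\Rightarrow$(c), suppose that $\nu$ is universal. Take $n=2$, let $\Phi$ have a Plykin attractor \cite{Ply}, and let $\eps$ be small.

By Lemma \ref{graph} and structural stability, $P$ has a hyperbolic attractor conjugate to that of $\Phi$. It has a trapping neighbourhood in $\Sigma$ with an invariant unstable cone field. There are countably many periodic points in this neighbourhood, and all are saddles. Curves tangent to the cone field are mapped to such curves, and these cross local stable manifolds transversally. So the preimages of closed local stable manifolds under iterates of $P$ are nowhere dense.

The same argument applies in a small neighbourhood in $X$ of a point of the attractor. There the return map extends to a $C^1$ map into $\Sigma$, which sends short segments in a fixed unstable direction to curves tangent to the cone field. Thus, in this open subset of $X$, no solution tends to $0$, and those that approach periodic orbits form a meagre set. So (b) fails.
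\end{proof}

\end{document}
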